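\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\title{No dichotomy for mim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide, given a finite set $F$ of graphs, whether the graphs with no induced subgraph in $F$ have bounded mim-width. The same holds for sim-width and for every parameter between the two, even for classes of bipartite graphs with no long induced path. In contrast, we show that tree-width admits a decidable dichotomy for all finitely defined classes of graphs with coloured vertices and coloured, oriented edges.
\end{abstract}

\section{Introduction}

A class of graphs is {\it hereditary} if deleting a vertex from a member always produces another member. Such a class is described by its forbidden induced subgraphs, and it is {\it finitely defined} if finitely many of them suffice. For a graph parameter, one would like to read from the forbidden graphs whether the parameter is bounded in the class. The boundary classes of Alekseev \cite{Alekseev} were designed for questions of this kind.

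For tree-width the answer is due to Lozin and Razgon \cite{LR}. The list must contain a complete graph, a complete bipartite graph, a tripod (a forest with at most three leaves in each component) and the line graph of a tripod. Hajebi and Spirkl \cite{HS} recently proved that the last three conditions characterize bounded tree-independence number. See also \cite{MRS} for work on induced matching tree-width.

The present paper concerns two parameters higher in the hierarchy. Mim-width, introduced by Vatshelle \cite{V}, is bounded in every class of bounded tree-width or clique-width, and also in interval graphs and permutation graphs \cite{BV}. Given a decomposition of bounded mim-width, a large family of independence and domination problems can be solved in polynomial time \cite{BTV}. Sim-width \cite{KKST} is more general still, and is bounded, for instance, in chordal graphs. A systematic classification of finitely defined classes by mim-width was undertaken by Brettell, Horsfield, Munaro, Paesani and Paulusma \cite{BHMPP} and continued by Munaro and Yang \cite{MY}. It is complete for one forbidden graph and partial for two.

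We show that this classification cannot be completed. From an instance of Post's correspondence problem we compute a finitely defined class of bipartite graphs. If the instance has no solution, then the mim-width of the class is bounded by an absolute constant. If it has a solution, then the class contains arbitrarily large graphs whose sim-width is proportional to their number of vertices. Thus boundedness is undecidable for both parameters, and it remains so when the bound is given in advance.

The idea is as follows. Our graphs have two kinds of sparse structure. One is recorded by edges, and the other by edges missing from large bicliques. Forbidden induced subgraphs can constrain both, while mim-width is blind to the second. We use the second structure to check a computation along each long path of the first. The paths can then be assembled into an expander exactly when the computation succeeds.

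Several ingredients are borrowed. The fact that complements of sparse graphs have small mim-width appears in \cite{BV}. Adding bicliques between the colour classes of a wall is a standard source of large mim-width \cite{BHMPP}. Recovering a sparse graph by grouping vertices with similar neighbourhoods is an idea of Gajarsk\'y et al.\ \cite{GHLOR}. The closest undecidability result for finitely defined classes that we know in the literature is Braunfeld's theorem on the joint embedding property \cite{Braunfeld}.

It matters that one of the two structures is ignored. We also prove that when all edges count, the theorem of Lozin and Razgon extends to a decidable dichotomy for graphs with arbitrary colours and orientations.

Section~\ref{sec:pre} collects definitions and known results. The undecidability theorem is proved in Section~\ref{sec:main}, and the dichotomy for coloured graphs in Section~\ref{sec:col}. Some open problems appear in Section~\ref{sec:disc}.

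\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. A graph is {\it $F$-free} if none of its induced subgraphs is isomorphic to a member of $F$. We write $N(v)$ for the neighbourhood of $v$, $P_n$ for the path on $n$ vertices, and $kG$ for the disjoint union of $k$ copies of $G$. Two sets of vertices are {\it anticomplete} if they are disjoint and no edge joins them. Paths are not assumed to be induced unless we say so.

\subsection{Width parameters}

A {\it cut} of $G$ is a partition $(A,B)$ of $V(G)$. Its {\it mim-value} is the largest size of an induced matching in the bipartite graph formed by the edges between $A$ and $B$. Its {\it sim-value} is the largest size of an induced matching of $G$ all of whose edges join $A$ to $B$.

A {\it branch decomposition} of $G$ is a tree of maximum degree at most 3 whose leaves are the vertices of $G$. Each edge of the tree defines a cut. The {\it mim-width} of $G$ is the minimum, over all branch decompositions, of the largest mim-value of these cuts. {\it Sim-width} is defined in the same way from sim-values. Allowing only caterpillars as trees gives the {\it linear mim-width}. Clearly,
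$$\text{sim-width}\le\text{mim-width}\le\text{linear mim-width}.$$
An ordering of $V(G)$ in which every cut between a prefix and its complement has mim-value at most $w\ge1$ shows that the linear mim-width is at most $w$. A graph has {\it cutwidth} at most $w$ if it has an ordering in which each such cut is crossed by at most $w$ edges.

\subsection{Known results}

An instance of {\it Post's correspondence problem} is a finite list of pairs $(u_i,v_i)$ of non-empty words over $\{a,b\}$. A {\it solution} is a non-empty sequence $i_1,\ldots,i_r$ with $u_{i_1}\cdots u_{i_r}=v_{i_1}\cdots v_{i_r}$. The existence of a solution is undecidable \cite{Post}.

For $d\in\{3,4\}$ there are $\varepsilon>0$ and infinitely many $d$-regular bipartite graphs $W$ in which every set $A$ of at most half of the vertices is left by at least $\varepsilon|A|$ edges (see, e.g., \cite{MSS}). We call them {\it expanders}. Their tree-width is $\Omega(|V(W)|)$.

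The next two theorems are needed only in Section~\ref{sec:col}. A {\it strong $b$-block} is a set of at least $b$ vertices, together with $b$ internally disjoint paths between every two of them, such that paths belonging to different pairs meet only in common ends.

\begin{theorem}[\cite{AACHS}]\label{thm:block}
For all $b$ and $s$ there is $w$ such that every graph of tree-width more than $w$ contains a strong $b$-block, or an induced subgraph which is $K_s$, $K_{s,s}$, a subdivision of the $s\times s$ wall, or the line graph of such a subdivision.
\end{theorem}

\begin{theorem}[\cite{LR}, see also \cite{Dvorak}]\label{thm:sub}
For all $r$ and $p$ there is $q$ with the following property. Suppose $G$ contains as a subgraph a subdivision of $K_q$ in which each edge is subdivided at most $p$ times. Then $G$ contains $K_{p,p}$ as a subgraph, or an induced subdivision of $K_{r,r}$ in which every edge is subdivided.
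\end{theorem}

\section{Main result}\label{sec:main}

Fix an instance $I$ of Post's correspondence problem. For each pair $(u_i,v_i)$ we form the {\it tile}
$$u_i\,\overline{v_i}\,\#,$$
a word over $\{a,b,\bar a,\bar b,\#\}$, where $\overline{v_i}$ is $v_i$ with a bar on every letter. Let $L\ge3$ be the largest length of a tile, and let $k=60L$.

\subsection{Networks}

Our colours are the elements of $\mathbb Z_{16}$. Two colours are {\it remote} if their difference is odd and is not $\pm1$. Note that a colour is determined by the set of colours remote from it.

A {\it network} is a finite set of coloured vertices with two kinds of connections:
\begin{itemize}
\item {\it arcs}, each directed from a vertex of some colour $i$ to a vertex of colour $i+1$;
\item {\it chords}, which form a matching and join only vertices of remote colours.
\end{itemize}
The {\it arc graph} is the undirected graph formed by the arcs. A {\it source} is a vertex with at least two leaving arcs, and a {\it sink} is a vertex with at least two entering arcs.

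A {\it cell} is a directed path on 16 vertices coloured $0,1,\ldots,15$ in this order. A cell or a vertex {\it follows} another one if an arc goes from the last vertex of the latter to the first vertex of the former. A cell has {\it label} $a$, $b$, $\bar a$, $\bar b$ or $\#$ if a chord joins its vertex of colour $0$ to its vertex of colour $3$, $5$, $7$, $9$ or $11$, respectively. Cells labelled $a$ or $b$ are {\it upper}, and cells labelled $\bar a$ or $\bar b$ are {\it lower}. An upper cell $U$ and a lower cell $D$ are {\it paired} if a chord joins the vertex of colour $2$ in $U$ to the vertex of colour $13$ in $D$.

A network is {\it legal} if it obeys the following rules.
\begin{itemize}
\item[(R1)] All in-degrees and out-degrees are at most 3. Every source has colour 15 and no entering arc. Every sink has colour 0 and no leaving arc. No arc goes from a source to a sink.
\item[(R2)] Every cell has a label. A cell followed by a sink has label $\#$.
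\item[(R3)] Let $C_1,\ldots,C_j$, with $j\le L$, be cells each of which follows the previous one. Suppose that $C_1$ follows a source or a cell labelled $\#$, and that none of $C_1,\ldots,C_{j-1}$ is labelled $\#$. Then their labels spell a prefix of a tile. If they spell a whole tile and $C_1$ follows a source, then the first upper cell and the first lower cell among them are paired.
\item[(R4)] Paired cells have the same label up to the bar.
\item[(R5)] If $U$ and $D$ are paired and both $U^+$ and $D^+$ are defined, then $U^+$ and $D^+$ are either two sinks or two paired cells.
\end{itemize}
Here $U^+$ is the first upper cell or sink met when moving forward from $U$ along the arcs, provided that at most $L$ cells lie in between. Otherwise $U^+$ is undefined. By (R1) there is at most one way to move forward from a cell. We define $D^+$ in the same way using lower cells.

\begin{lemma}\label{lem:directed}
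Let $j\le16$. In the arc graph of a legal network, every path on at least $2j-1$ vertices contains a directed path on $j$ vertices.
\end{lemma}

\begin{proof}
An inner vertex of the path at which the direction changes is a source or a sink. If there is at most one such vertex, then the path is the union of at most two directed paths with a common end, and we take the longer one. Otherwise, two consecutive changes of direction give a directed path from a source to a sink. By (R1) its length is 1 modulo 16 and is not 1, so it is at least 17.
\end{proof}

\begin{lemma}\label{lem:post}
\mbox{}
\begin{itemize}
\item[(a)] If $I$ has no solution, then the arc graph of every legal network has cutwidth at most $3$.
\item[(b)] If $I$ has a solution, then there is $\ell$ such that every cubic bipartite graph, with each edge subdivided $\ell$ times, is the arc graph of a legal network.
\end{itemize}
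\end{lemma}

\begin{proof}
(a) Suppose a legal network has a directed path from a source to a sink. By (R1) its interior is a non-empty sequence of cells. By (R2) and (R3) their labels spell a concatenation of tiles, say those with indices $i_1,\ldots,i_r$. Let $U_1,U_2,\ldots$ be the upper cells and $D_1,D_2,\ldots$ the lower cells of the path, in order. Since tiles have length at most $L$, all $U_j^+$ and $D_j^+$ are defined.

By (R3) the cells $U_1$ and $D_1$ are paired. By (R5) and induction, the two sequences have the same length and $U_j$ is paired with $D_j$ for every $j$. By (R4), $i_1,\ldots,i_r$ is a solution, a contradiction.

Hence no directed path leads from a source to a sink. A vertex reachable from a source by a non-trivial directed path is therefore neither a source nor a sink. So the component of a source consists of at most three paths leaving it, and the same holds for sinks with the directions reversed. Every other component is a path or a cycle. All these graphs have cutwidth at most 3.

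(b) Let $x$ be the concatenation of the tiles of a solution, and let $\ell=16|x|$. Take a cubic bipartite graph, and give colour 15 to one side and colour 0 to the other. Replace every edge with a path directed from the first side to the second, whose interior consists of $|x|$ cells. Add chords so that these cells spell $x$, and so that the $j$-th upper cell of each path is paired with the $j$-th lower cell of the same path. The chords form a matching, and (R1)--(R5) hold by construction.
\end{proof}

\subsection{From networks to graphs}

For a network $Q$, let $G(Q)$ be the graph on the same vertices in which $u$ and $v$ are adjacent if either
\begin{itemize}
\item they are joined by an arc, or
\item their colours are remote and they are {\it not} joined by a chord.
\end{itemize}
This graph is bipartite, since adjacent vertices have colours of different parity.

A colouring $\chi$ of a graph $G$ is {\it legal} if $G=G(Q)$ for a legal network $Q$ with colouring $\chi$. Observe that $G$ and $\chi$ determine $Q$. The definition of a network and the five rules only forbid configurations on at most $32(L+2)\le k$ vertices, where a source or a sink is certified by two of its neighbours. Consequently,
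\begin{equation}\label{eq:local}
\text{$\chi$ is legal if and only if its restriction to every set of at most $k$ vertices is legal.}
\end{equation}
Each vertex of a legal network is incident with at most three arcs and one chord. Hence, under a legal colouring,
\begin{equation}\label{eq:four}
\text{the neighbours of $v$ are the vertices of colours remote from $\chi(v)$, with at most 4 exceptions.}
\end{equation}

Let $m=400\cdot256^{31}$ and $N=31m+16!\,k$. We define $F_I$ to be the set of all graphs on at most $N$ vertices that have no legal colouring. This set is computable from $I$. Every graph with a legal colouring is $F_I$-free.

\begin{lemma}\label{lem:bip}
Every $F_I$-free graph is bipartite and $P_{343}$-free.
\end{lemma}

\begin{proof}
Let $P$ be a path that has a legal colouring. Call a colour {\it heavy} if it appears on at least four vertices of $P$. No two heavy colours are remote, since otherwise some vertex of $P$ would have at least three neighbours. So every edge between two vertices of heavy colours is an arc.

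Seven consecutive vertices of heavy colours would contain a directed path on four vertices, by Lemma~\ref{lem:directed}. The ends of that path have remote colours, which is impossible. At most 48 vertices have colours that are not heavy. Hence $P$ has at most $48+49\cdot6=342$ vertices, and $P_{343}\in F_I$.

It follows that every induced cycle of an $F_I$-free graph has at most $343\le N$ vertices. It therefore has a legal colouring, and so it is even.
\end{proof}

\begin{lemma}\label{lem:large}
If $I$ has a solution, then for infinitely many $n$ there is an $n$-vertex $F_I$-free graph of sim-width $\Omega(n)$.
\end{lemma}

\begin{proof}
Let $W$ be a cubic expander, let $Q$ be the network obtained from $W$ in Lemma~\ref{lem:post}(b), and let $G=G(Q)$. Then $G$ is $F_I$-free and has $O(|V(W)|)$ vertices.

Every branch decomposition of $G$ has a cut with at least a third of $V(W)$ on each side. This cut separates the ends of $\Omega(|V(W)|)$ edges of $W$, so it is crossed by $\Omega(|V(W)|)$ arcs. For some $i$, at least one sixteenth of these arcs go from colour $i$ to colour $i+1$. The subgraph of $G$ induced by these two colours contains only arcs, and so has maximum degree at most 3. A greedy choice now gives an induced matching of $G$ with $\Omega(|V(W)|)$ edges, all crossing the cut.
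\end{proof}

For the converse we must deal with arbitrary $F_I$-free graphs. Their small induced subgraphs have legal colourings, but these colourings need not agree. We first find a global partition.

\begin{lemma}\label{lem:parts}
Let $G$ be $F_I$-free. After deleting at most $512$ vertices, the rest can be partitioned into at most $16$ parts $V_i$ so that each pair $\{V_i,V_j\}$, including the case $i=j$, is of one of two kinds:
\begin{itemize}
\item {\rm sparse:} every vertex of either part has at most $24$ neighbours in the other;
\item {\rm dense:} every vertex of either part has at most $24$ non-neighbours in the other.
\end{itemize}
\end{lemma}

\begin{proof}
Call two vertices {\it similar} if their neighbourhoods differ in at most 8 vertices. Suppose there are 17 pairwise dissimilar vertices. Add 9 distinguishing vertices for each pair. The resulting induced subgraph has at most $N$ vertices, so it has a legal colouring. Two of the 17 vertices get the same colour, contrary to (\ref{eq:four}).

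So a maximal set $r_1,\ldots,r_s$ of pairwise dissimilar vertices has $s\le16$. Partition $V(G)$ into parts $V_i$ with every vertex of $V_i$ similar to $r_i$, and delete all parts with at most 32 vertices.

Consider two remaining parts $V_i,V_j$, and put $A=V_i\cap N(r_j)$ and $B=V_j\cap N(r_i)$. Each vertex of $A$ has at most 8 neighbours in $V_j\setminus B$. Each vertex of $V_j\setminus B$ is adjacent to all but at most 8 vertices of $A$. Since $2\cdot8\cdot17<17^2$, one of the sets $A$ and $V_j\setminus B$ has at most 16 vertices. By symmetry, so does one of $B$ and $V_i\setminus A$.

Both parts have at least 33 vertices. Hence either $|A|,|B|\le16$ or $|V_i\setminus A|,|V_j\setminus B|\le16$. The pair is sparse in the first case and dense in the second.
\end{proof}

In the situation of Lemma~\ref{lem:parts}, let $G'$ be the subgraph of $G$ induced by the parts. Let $H$ be the graph on $V(G')$ formed by the edges of $G'$ that lie in sparse pairs. Note that
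\begin{equation}\label{eq:384}
\text{the neighbours of $v$ in $G'$ are the parts dense to the part of $v$, with at most 384 exceptions,}
\end{equation}
and that $H$ has maximum degree at most 384. The next lemma is the key step. It says that if $H$ has many long paths, then the local colourings can be merged.

\begin{lemma}\label{lem:merge}
If $H$ contains $m$ disjoint paths on $31$ vertices, then $H$ is the arc graph of a legal network.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices of these paths. Call a bijection $\varphi$ from the set of parts to $\mathbb Z_{16}$ {\it compatible} if two parts form a dense pair exactly when their images are remote. We regard $\varphi$ as a colouring of $G'$.

\begin{claim}
If $R\subseteq S\subseteq V(G')$, then every legal colouring $\chi$ of $G[S]$ is the restriction of a compatible bijection.
\end{claim}

\begin{proof}
Record for each of the $m$ paths the part and the colour of each of its 31 vertices. There are at most $256^{31}$ possible records, so 400 paths have the same one. Let $R_p$ be the set of $p$-th vertices of these 400 paths. Each $R_p$ lies in one part and has one colour.

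Let $v\in S$. The set $R_p\setminus\{v\}$ has more than $384+4$ vertices, so it contains a vertex that is an exception for $v$ neither in (\ref{eq:four}) nor in (\ref{eq:384}). Therefore
\begin{equation}\label{eq:agree}
\text{the parts of $v$ and $R_p$ form a dense pair}\iff\text{$\chi(v)$ and $\chi(R_p)$ are remote.}
\end{equation}
Consecutive vertices of a chosen path lie in a sparse pair. By (\ref{eq:agree}) their colours are not remote, so the edge between them is an arc. By Lemma~\ref{lem:directed}, all 16 colours occur among the sets $R_p$.

Now (\ref{eq:agree}) shows that the set of colours remote from $\chi(v)$ depends only on the part of $v$. Hence so does $\chi(v)$. All 16 colours occur and there are at most 16 parts, so this defines a bijection from parts to colours. It is compatible by (\ref{eq:agree}).
\end{proof}

Suppose that no compatible bijection is a legal colouring of $G'$. By (\ref{eq:local}), each of them fails on some set of at most $k$ vertices. Let $S$ be the union of $R$ and these sets. Then $|S|\le31m+16!\,k=N$, so $G[S]$ has a legal colouring. This contradicts the claim.

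Thus some compatible bijection is a legal colouring of $G'$. The arcs of the corresponding network are the edges of $G'$ whose ends do not have remote colours. By compatibility, these are exactly the edges of $H$.
\end{proof}

\begin{lemma}\label{lem:small}
There is an absolute constant $c$ such that, if $I$ has no solution, then every $F_I$-free graph has linear mim-width at most $c$.
\end{lemma}

\begin{proof}
Let $G$ be $F_I$-free, and define $G'$ and $H$ as above. If $H$ has $m$ disjoint paths on 31 vertices, then it has cutwidth at most 3, by Lemmas~\ref{lem:merge} and~\ref{lem:post}(a). Otherwise, delete the vertices of a maximal family of such paths. What remains of $H$ has maximum degree at most 384 and no path on 31 vertices, so its components have bounded size.

In both cases there is a set $X\supseteq V(G)\setminus V(G')$ with $|X|\le512+31m$ such that $H-X$ has cutwidth at most an absolute constant $w$. Take an ordering that witnesses this, and put $X$ at its end. Consider a cut $(A,B)$ in which $A$ is a prefix, and an induced matching $M$ in the bipartite graph between $A$ and $B$.

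At most $|X|$ edges of $M$ meet $X$, and at most $w$ of the others belong to $H$. Each remaining edge joins $A\cap V_i$ to $B\cap V_j$ for a dense pair $\{V_i,V_j\}$. For fixed $i$ and $j$ there are at most 25 such edges, because the end in $A$ of any one of them is non-adjacent to the ends in $B$ of all the others. Hence
$$|M|\le512+31m+w+25\cdot16^2,$$
and this bound does not depend on $I$.
\end{proof}

Lemmas~\ref{lem:bip}, \ref{lem:large} and~\ref{lem:small} together give our main result.

\begin{theorem}\label{thm:main}
There are a constant $c$ and an algorithm that transforms each instance $I$ of Post's correspondence problem into a finite set $F$ of graphs with the following properties.
\begin{itemize}
\item Every $F$-free graph is bipartite and $P_{343}$-free.
\item If $I$ has no solution, then every $F$-free graph has linear mim-width at most $c$.
\item If $I$ has a solution, then for infinitely many $n$ some $n$-vertex $F$-free graph has sim-width $\Omega(n)$.
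\end{itemize}
\end{theorem}

\begin{cor}\label{cor:main}
Let $\cal P$ be any property of graph classes that holds for all classes of bounded linear mim-width and fails for all classes of unbounded sim-width. It is undecidable whether the class of $F$-free graphs has property $\cal P$, given a finite set $F$. In particular, boundedness is undecidable for linear mim-width, mim-width and sim-width.
\end{cor}

\section{Tree-width of coloured graphs}\label{sec:col}

By Lemma~\ref{lem:post}, it is undecidable whether the arc graphs of legal networks have bounded tree-width. We now show that the question becomes decidable when the chords are counted too, whatever the local rules may be.

Fix a finite set of colours. A {\it coloured graph} has a colour on every vertex and on each of the two orientations of every edge. This covers digraphs, networks and all other structures with finitely many unary and binary relations. Isomorphisms and induced subgraphs must respect the colours, while tree-width refers to the underlying graph.

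Tripods are no longer the right obstruction. The oriented graphs of out-degree at most 1 form a finitely defined class that contains an orientation of every tripod, and yet they have tree-width at most 2. We use the following two obstructions instead.

The {\it type} of an ordered pair of vertices is the coloured graph they induce, together with their order. A {\it homogeneous biclique of order $n$} has vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$ such that
\begin{itemize}
\item all pairs $(a_i,a_j)$ with $i<j$ have the same type, and so do all pairs $(b_i,b_j)$ with $i<j$;
\item all pairs $(a_i,b_j)$ are adjacent and have the same type.
\end{itemize}
A {\it $k$-theta} is a coloured graph $\Theta$ with two edges $e_1,e_2$ such that $\Theta-\{e_1,e_2\}$ is connected and neither edge lies on a cycle of length at most $k$. For example, three long paths with the same ends form a $k$-theta, and so does the line graph of their union, under any colouring. Both have tree-width at most 3.

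\begin{lemma}\label{lem:transversal}
For all $t,a,n$ there is $M$ with the following property. Let $G$ have no $K_{t,t}$ subgraph. Let ${\cal A}_1,\ldots,{\cal A}_n$ be families, not necessarily distinct, each consisting of $M$ disjoint sets of at most $a$ vertices. Then there are pairwise anticomplete sets $A_1,\ldots,A_n$ with $A_i\in{\cal A}_i$.
\end{lemma}

\begin{proof}
Number the vertices of every set, and choose the sets $A_i$ independently and uniformly at random. For $i\ne j$, the sets $A_i$ and $A_j$ intersect with probability at most $a/M$. For fixed $p$ and $q$, join $A\in{\cal A}_i$ to $B\in{\cal A}_j$ if the $p$-th vertex of $A$ is adjacent to the $q$-th vertex of $B$. This bipartite graph has no $K_{t,t}$, so it has $o(M^2)$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem. The probability of failure therefore tends to 0 as $M$ grows.
\end{proof}

\begin{theorem}\label{thm:col}
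Let $k\ge2$, let $F$ be a set of coloured graphs on at most $k$ vertices, and let $X$ be the class of $F$-free coloured graphs. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ has unbounded tree-width.
\item[(ii)] $X$ contains a homogeneous biclique of order $k$, or it contains $k\Theta$ for some $k$-theta $\Theta$ of tree-width at most $3$.
\item[(iii)] For infinitely many $n$, some $n$-vertex member of $X$ has tree-width $\Omega(n)$.
\end{itemize}
Moreover, it is decidable whether these conditions hold.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i).

Assume (ii). A homogeneous biclique of order $k$ extends to one of any larger order without creating new induced subgraphs on at most $k$ vertices. This gives (iii). So suppose that $k\Theta\in X$, and write $e_i=x_iy_i$.

Given permutations $\pi_1,\pi_2$ of $\{1,\ldots,n\}$, take $n$ copies of $\Theta-\{e_1,e_2\}$. Join $x_i$ in the $j$-th copy to $y_i$ in the $\pi_i(j)$-th copy by an edge coloured like $e_i$. Call the result $\widetilde\Theta$.

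A closed walk of length at most $k$ in $\Theta$ spans a subgraph in which neither $e_1$ nor $e_2$ lies on a cycle. Hence all its lifts to $\widetilde\Theta$ are closed. It follows that every connected induced subgraph of $\widetilde\Theta$ on at most $k$ vertices projects isomorphically onto an induced subgraph of $\Theta$. So every induced subgraph on at most $k$ vertices embeds in $k\Theta$, and $\widetilde\Theta\in X$.

Contracting the copies yields the graph with edges $j\pi_i(j)$. By Petersen's 2-factor theorem, every 4-regular graph arises in this way. Taking expanders proves (iii).

Now assume (i), and assume that $X$ contains no homogeneous biclique of order $k$. By Ramsey's theorem and its bipartite version, there is $t$ such that no member of $X$ has a $K_{t,t}$ subgraph. Let $M$ be given by Lemma~\ref{lem:transversal} with $a=2k$ and $n=\max(k,3)$. Take $G\in X$ of sufficiently large tree-width.

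Call a connected coloured graph on at most $k$ vertices {\it frequent} if $G$ contains $M$ disjoint induced copies of it. For each one that is not frequent, delete from $G$ a maximal family of disjoint induced copies. Only boundedly many vertices are deleted. So the remaining graph $G'$ still has large tree-width, and all its connected induced subgraphs on at most $k$ vertices are frequent.

By Lemma~\ref{lem:transversal}, any disjoint union of at most $k$ frequent graphs is an induced subgraph of $G$. To prove (ii), it therefore suffices to find a $k$-theta $\Theta$ of tree-width at most 3 whose connected induced subgraphs on at most $k$ vertices all embed in $G'$.

Apply Theorem~\ref{thm:block} to $G'$ with large $b$ and $s$. A large subdivided wall contains three long paths with the same ends as an induced subgraph, and its line graph contains the line graph of these paths. So we may assume that $G'$ has a strong $b$-block. Since $G'$ has no $K_{2t}$, the block contains a large independent set $B$. We shorten the paths between the vertices of $B$ so that they are induced. Let $p=\max(2k,t)$.

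Suppose that every two vertices of $B$ are joined by one of their paths with at most $p$ inner vertices. By Theorem~\ref{thm:sub}, $G'$ contains an induced subdivision of a large complete bipartite graph in which every edge is subdivided. This again contains three long paths with the same ends as an induced subgraph.

Otherwise, some $x,y\in B$ are joined by $b$ internally disjoint induced paths, each with more than $2k$ inner vertices. As $b$ is large, $M$ of these paths are coloured identically on their first $k+1$ vertices and on their last $k+1$ vertices, including the edges. For each of them, consider the set formed by its first $k$ and last $k$ inner vertices. By Lemma~\ref{lem:transversal}, there are three paths $Q_1,Q_2,Q_3$ for which these sets are pairwise anticomplete.

Let $\Theta$ consist of three copies of $Q_1$ with the common ends $x$ and $y$. A connected set of at most $k$ vertices of $\Theta$ that avoids $x$ and $y$ lies in one copy of $Q_1$. If it contains $x$, then it embeds in the union of the initial segments of $Q_1,Q_2,Q_3$, and the same argument applies to $y$. Thus $\Theta$ is as required.

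Finally, the first alternative in (ii) can be checked by inspecting finitely many graphs. The second asks whether some coloured graph of tree-width at most 3 satisfies a monadic second-order sentence that is computable from $F$ and $k$. This is decidable by Courcelle's theorem \cite{Courcelle}.
\end{proof}

\section{Discussion}\label{sec:disc}

The dichotomies of \cite{LR} and \cite{HS} have a common shape: the parameter is bounded exactly when $F$ meets each of finitely many fixed classes. Corollary~\ref{cor:main} rules out any statement of this shape for mim-width or sim-width in which the fixed classes have decidable membership. It also applies to one-sided mim-width \cite{BKR}, which lies between the two. Moreover, by Theorem~\ref{thm:main} the finite sets $F$ that force bounded mim-width cannot be enumerated by an algorithm. So no system of mechanically checkable proofs can establish all the bounded cases and only those.

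Our sets $F_I$ are enormous, and they grow with $I$. The theorem therefore says nothing about the open cases with two forbidden graphs in \cite{BHMPP,MY}.

\begin{problem}
Is there a number $p$ such that boundedness of mim-width is undecidable for classes defined by at most $p$ forbidden induced subgraphs?
\end{problem}

The proof of Theorem~\ref{thm:col} uses the fact that a path can be kept while all the vertices around it are deleted. This fails for relations of arity three, where each step of a path may depend on a further vertex.

\begin{problem}
Is it decidable whether a class of $3$-uniform hypergraphs, given by finitely many forbidden induced subhypergraphs, has bounded tree-width?
\end{problem}

\end{document}
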